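\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ELB}{(E,\cL,\cB)}
\newcommand{\ee}{e_{\epsilon,\epsilon}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

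\begin{document}

\title{$K$-theory of labelled graph $C^*$-algebras - a direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Bates, Carlsen and Pask for the $K$-theory of the $C^*$-algebra of an arbitrary weakly left-resolving labelled space. The proof starts from the defining relations and consists of a calculation with matrix units and one explicit path of representations.

No $C^*$-correspondences, gauge actions, uniqueness theorems or Morita equivalences are needed, and the same argument covers normal and non-normal labelled spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to compute the $K$-groups of the $C^*$-algebra $C^*\ELB$ of a weakly left-resolving labelled space directly from its relations. The answer, due to Bates, Carlsen and Pask \cite[Theorems 4.4 and A.9]{BCP}, is the kernel and cokernel of an explicit map $1-\Phi$ (see Theorem \ref{thm:K}). To prove it we write $C^*\ELB=\cT/\cI$, where $\cT$ is obtained by omitting the Cuntz-Krieger relation. The ideal $\cI$ is spanned by matrix units (see Lemmas \ref{lem:rel} and \ref{lem:KI}), and $\cT$ has the $K$-theory of a commutative subalgebra (see Lemma \ref{lem:KT}). The six-term exact sequence then gives the formula. We assume nothing about sinks, infinite emitters, normality or countability.

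Formulas of this shape go back to Cuntz's work on Cuntz-Krieger algebras \cite{Cu1}. For graph algebras they are usually obtained from the crossed product by the gauge action and the Pimsner-Voiculescu sequence (see \cite{PR,ES}, and also \cite{DT}). Labelled graph algebras, introduced in \cite{BP}, include graph algebras, ultragraph algebras and algebras of shift spaces. The proof in \cite{BCP} constructs a $C^*$-correspondence, determines its Katsura ideal, identifies $C^*\ELB$ with the Cuntz-Pimsner algebra, computes a $K$-theory map in a linking algebra, and then invokes Katsura's exact sequence \cite[Theorem 8.6]{Ka}. The changes needed for non-normal spaces are outlined in an appendix. Later versions for Boolean dynamical systems also rely on Katsura's theory \cite{COP,CK}. Katsura's sequence in turn rests on the faithfulness of the Fock representation, which he derives from an analysis of cores and a gauge-invariant uniqueness theorem, on Morita invariance, and on Pimsner's theorem on Toeplitz algebras \cite[Theorem 4.4]{Pi}.

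We keep one idea from this chain. The rotation in Lemma \ref{lem:KT} is Pimsner's, written in coordinates, and the method of Toeplitz extensions and pairs of homomorphisms goes back to Pimsner and Voiculescu \cite{PV} and Cuntz \cite{Cu2}. Closely related algebraic arguments appear in \cite[Theorem 4.2]{CM} for graphs and in \cite{Le} for Cuntz-Pimsner rings. Our contribution is to remove the other steps, for three reasons. First, all the representations we need are defined on the universal algebra $\cT$, and none of them has to be faithful. Second, the matrix units in $\cI$ are visible in the relations, and the map $1-\Phi$ is just the Cuntz-Krieger relation read in $K_0$. Third, the argument never asks why that relation is imposed on the chosen sets, so Katsura's ideal does not arise and normality plays no role.

Section \ref{sec:def} fixes the definitions, Section \ref{sec:T} describes $\cT$ and $\cI$, and Section \ref{sec:K} proves the formula. Two examples follow in Section \ref{sec:ex}. The appendix, which is not used in the proof, recovers the Cuntz-Pimsner description of \cite{BCP} in our notation.

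\section{Labelled spaces and their algebras}\label{sec:def}

\subsection*{Labelled graphs}

A \emph{labelled graph} is a directed graph $E=(E^0,E^1,r,s)$ with a surjection $\cL$ from $E^1$ onto an alphabet $\cA$. Let $W$ be the set of all finite words over $\cA$, including the empty word $\epsilon$. For $A\subseteq E^0$ and $\alpha\in W$, let $r(A,\alpha)$ be the set of endpoints of paths that start in $A$ and have label $\alpha$, with $r(A,\epsilon)=A$. Put $r(\alpha)=r(E^0,\alpha)$. Then $r(\,\cdot\,,\alpha)$ preserves unions, and $r(r(A,\alpha),\beta)=r(A,\alpha\beta)$.

\subsection*{Labelled spaces}

Let $\cB$ be a family of subsets of $E^0$ that is closed under finite unions and intersections, and contains $r(\alpha)$ and $r(A,\alpha)$ whenever $A\in\cB$ and $\alpha\ne\epsilon$. We always include $\emptyset$ in $\cB$. The triple $\ELB$ is a \emph{labelled space}. It is \emph{weakly left-resolving} if each $r(\,\cdot\,,\alpha)$ preserves intersections of pairs of sets in $\cB$, and \emph{normal} if $\cB$ is closed under relative complements. From now on $\ELB$ is weakly left-resolving, but need not be normal.

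A \emph{difference} is a set $A\setminus B$ with $A,B\in\cB$. We may always take $B\subseteq A$, and the intersection of two differences is a difference. The \emph{atoms} of a finite family $\cF\subseteq\cB$ are the non-empty sets among
\[
C_S=\bigcap_{A\in S}A\ \setminus\bigcup_{B\in\cF\setminus S}B,\qquad\emptyset\ne S\subseteq\cF.
\]
They are pairwise disjoint differences. Their characteristic functions form a basis of the algebra $\cD_\cF$ generated by $\{\chi_A:A\in\cF\}$. Let $\cD\subseteq\ell^\infty(E^0)$ be the closure of the directed union of the $\cD_\cF$.

\begin{lemma}[{cf.\ \cite[Lemma 3.2]{BCP}}]\label{lem:D}
Suppose that projections $p_A$, $A\in\cB$, satisfy
\begin{equation}\label{eq:lattice}
p_\emptyset=0,\qquad p_{A\cap B}=p_Ap_B,\qquad p_{A\cup B}=p_A+p_B-p_{A\cap B}.
\end{equation}
Then $\chi_A\mapsto p_A$ extends to a $*$-homomorphism on $\cD$.
\end{lemma}

\begin{proof}
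Fix $\cF$. The projections $p_S=\prod_{A\in S}p_A\prod_{B\in\cF\setminus S}(1-p_B)$ are mutually orthogonal, and $p_A=\sum_{S\ni A}p_S$ for $A\in\cF$. By \eqref{eq:lattice}, $p_S=p_U-p_{U\cap V}$ with $U=\bigcap S$ and $V=\bigcup(\cF\setminus S)$. This vanishes when $C_S=U\setminus V$ is empty. So $\chi_{C_S}\mapsto p_S$ gives the required map on $\cD_\cF$. These maps are compatible and contractive, so they extend to $\cD$.
\end{proof}

Because the space is weakly left-resolving, the lemma provides endomorphisms $\phi_\alpha$ of $\cD$ with $\phi_\alpha(\chi_A)=\chi_{r(A,\alpha)}$. For $a\in\cA$, $\alpha\in W$ and $f\in\cD$ we have
\begin{equation}\label{eq:phi}
\phi_{a\alpha}=\phi_\alpha\circ\phi_a,\qquad
\phi_\alpha(\chi_{r(a)})=\chi_{r(a\alpha)},\qquad
\phi_a(f)\chi_{r(a)}=\phi_a(f).
\end{equation}

\subsection*{The $C^*$-algebra of a labelled space}

For a difference $C=A\setminus B$ with $B\subseteq A$ we have $\phi_a(\chi_C)=\chi_{r(A,a)\setminus r(B,a)}$. Put $\cA_C=\{a\in\cA:\phi_a(\chi_C)\ne0\}$. Let $\cB_J$ consist of the differences $C$ such that $\cA_C$ is finite and $C$ is disjoint from every difference $N$ with $\cA_N=\emptyset$. The proof uses only two properties of $\cB_J$: each $\cA_C$ with $C\in\cB_J$ is finite, and a difference contained in a member of $\cB_J$ is again a member.

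\begin{definition}\label{def:O}
A \emph{representation} of $\ELB$ is a family of projections $p_A$, $A\in\cB$, and partial isometries $s_a$, $a\in\cA$, such that
\begin{itemize}
\item[(i)] the relations \eqref{eq:lattice} hold;
\item[(ii)] $p_As_a=s_ap_{r(A,a)}$;
\item[(iii)] $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$;
\item[(iv)] if $B\subseteq A$ and $C=A\setminus B\in\cB_J$, then
\[
p_A-p_B=\sum_{a\in\cA_C}s_a\bigl(p_{r(A,a)}-p_{r(B,a)}\bigr)s_a^*.
\]
\end{itemize}
We write $C^*\ELB$ for the universal $C^*$-algebra of these relations.
\end{definition}

\begin{remark}\label{rem:normal}
This is the general definition \cite[Definitions A.3 and A.4]{BCP}. In a normal space the differences are the members of $\cB$, the set $\cA_C$ consists of the labels of edges leaving $C$, and $\cA_N=\emptyset$ means that $N$ consists of sinks. So in that case we recover \cite[Definition 2.1]{BCP}.
\end{remark}

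\subsection*{Facts from $K$-theory}

We use only the following textbook facts \cite{Bl}. The functor $K_*=K_0\oplus K_1$ is homotopy invariant, split exact, additive on sums of $*$-homomorphisms with orthogonal ranges, and continuous under directed unions. Tensoring with a rank-one projection gives an isomorphism $K_*(R)\cong K_*(R\otimes\cK)$, where $\cK$ denotes the compact operators. Every extension has a six-term exact sequence. A finite-dimensional algebra has $K_1=0$, and its $K_0$ is free on one minimal projection from each simple summand. In particular, $K_1(\cD)=0$, and $[\chi_A]_0\mapsto\chi_A$ identifies $K_0(\cD)$ with $\spa_\Z\{\chi_A:A\in\cB\}$.

\section{Viewing labelled graph $C^*$-algebras as quotients of Toeplitz algebras}\label{sec:T}

Let $\cT$ be the universal $C^*$-algebra for (i)--(iii). By Lemma \ref{lem:D}, a representation of $\cT$ amounts to a representation $\pi$ of $\cD$ and operators $S_a$ with
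\begin{equation}\label{eq:pair}
\pi(f)S_a=S_a\pi(\phi_a(f)),\qquad S_a^*S_b=\delta_{a,b}\,\pi(\chi_{r(a)}).
\end{equation}

Let $\cD$ act faithfully on a Hilbert space $H$, and let $e_{\alpha,\beta}$ be the matrix units of $\cK=\cK(\ell^2(W))$. On $H\otimes\ell^2(W)$ define the strongly convergent sums
\[
\pi(f)=\sum_{\alpha\in W}\phi_\alpha(f)\otimes e_{\alpha,\alpha},\qquad
L_a=\sum_{\alpha\in W}\chi_{r(a\alpha)}\otimes e_{a\alpha,\alpha}.
\]
By \eqref{eq:phi} these satisfy \eqref{eq:pair}, so they define a representation $\rho$ of $\cT$, the \emph{Fock representation}. The $(\epsilon,\epsilon)$ entry of $\pi(f)$ is $f$. Hence the canonical map $\iota:\cD\to\cT$ is injective, and we regard it as an inclusion. From now on we choose $H$ so that all of $\cT$ acts faithfully on it.

For $C\in\cB_J$ define
\begin{equation}\label{eq:q}
q_C=\chi_C-\sum_{a\in\cA}s_a\phi_a(\chi_C)s_a^*\in\cT.
\end{equation}
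The sum has finitely many non-zero terms, and $q_C$ is additive over finite disjoint unions. If $\cI$ is the closed ideal generated by the $q_C$, then $C^*\ELB=\cT/\cI$ by definition. We write $s_\alpha=s_{a_1}\cdots s_{a_n}$ for $\alpha=a_1\cdots a_n$. Factors $s_\epsilon$ and $\chi_{r(\epsilon)}$ are to be read as $1$.

\begin{lemma}\label{lem:rel}
For non-empty $C\in\cB_J$, the element $q_C$ is a non-zero projection. For $C,C'\in\cB_J$ and $\alpha,\beta\in W$ we have
\begin{equation}\label{eq:units}
q_Cs_\alpha^*s_\beta q_{C'}=\delta_{\alpha,\beta}\,q_{C\cap r(\alpha)\cap C'}.
\end{equation}
The elements $s_\alpha q_Cs_\beta^*$ span a dense subspace of $\cI$.
\end{lemma}

\begin{proof}
For every letter $a$ and every difference $N$, the relations \eqref{eq:pair} give
\[
q_C^*=q_C,\qquad q_Cs_a=0,\qquad \chi_Nq_C=q_{N\cap C}=q_C\chi_N.
\]
Hence $q_Cq_{C'}=q_C\chi_{C'}=q_{C\cap C'}$, and $q_C$ is a projection. The row of $L_a$ indexed by $\epsilon$ is zero, so the $(\epsilon,\epsilon)$ entry of $\rho(q_C)$ is $\chi_C$. Thus $q_C\ne0$ if $C\neq\emptyset$.

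By \eqref{eq:pair} and induction, $s_\alpha^*s_\alpha=\chi_{r(\alpha)}$, and $s_\alpha^*s_\beta=0$ if neither word extends the other. If $\beta=\alpha\gamma$ with $\gamma\ne\epsilon$, then $q_Cs_\alpha^*s_\beta=q_{C\cap r(\alpha)}s_\gamma=0$. Taking adjoints covers the case where $\alpha$ properly extends $\beta$. This proves \eqref{eq:units}.

The span of the $s_\alpha q_Cs_\beta^*$ is self-adjoint. It is invariant under left multiplication by $s_a$, and also by $\chi_A$ and $s_a^*$, because
\[
\chi_As_\alpha q_C=s_\alpha q_{r(A,\alpha)\cap C},\qquad s_a^*q_C=0,\qquad s_a^*s_{b\alpha}=\delta_{a,b}\,\chi_{r(a)}s_\alpha.
\]
Its closure is therefore an ideal, and so equals $\cI$.
\end{proof}

\section{$K$-theory}\label{sec:K}

We compute the $K$-groups of $\cI$ and $\cT$, and then those of the quotient.

\begin{lemma}\label{lem:KI}
We have $K_1(\cI)=0$, and $\chi_C\mapsto[q_C]_0$ defines an isomorphism $\spa_\Z\{\chi_C:C\in\cB_J\}\to K_0(\cI)$.
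\end{lemma}

\begin{proof}
Take finite sets $V\subseteq W$ and $\cF\subseteq\cB$ with $\epsilon\in V$ and $r(\alpha)\in\cF$ for all $\alpha\in V\setminus\{\epsilon\}$. Let $\cI_{V,\cF}$ be the span of the $s_\alpha q_Cs_\beta^*$, where $\alpha,\beta\in V$ and $C$ is an atom of $\cF$ that lies in $\cB_J$. Such an atom is contained in $r(\alpha)$ or disjoint from it, and in the latter case $s_\alpha q_C=s_\alpha\chi_{r(\alpha)}q_C=0$. By \eqref{eq:units}, the remaining spanning elements are matrix units. So $\cI_{V,\cF}$ is a direct sum of matrix algebras, one for each such atom $C$, with $q_C$ as a minimal projection. Thus $K_1(\cI_{V,\cF})=0$, and $\chi_C\mapsto[q_C]_0$ identifies the integer span of these $\chi_C$ with $K_0(\cI_{V,\cF})$.

Every $C\in\cB_J$ is a disjoint union of atoms of each sufficiently large $\cF$, and those atoms lie in $\cB_J$. Since $q_C$ is additive in $C$, the algebras $\cI_{V,\cF}$ increase with $(V,\cF)$, the identifications are compatible, and the union is dense in $\cI$. Continuity of $K$-theory finishes the proof.
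\end{proof}

\begin{lemma}\label{lem:KT}
The map $\iota_*:K_*(\cD)\to K_*(\cT)$ is an isomorphism.
\end{lemma}

\begin{proof}
The projection $Q=1\otimes\ee$ commutes with $\pi(\cD)$. For $t\in[0,1]$ put
\[
S_a^t=\sqrt{1-t}\;s_a\otimes\ee+\sqrt t\;L_aQ+L_a(1-Q).
\]
Each of the three terms satisfies the first relation in \eqref{eq:pair}. Their ranges lie over words of length $0$, $1$ and at least $2$ respectively, so
\[
(S_a^t)^*S_b^t=\delta_{a,b}\,\pi(\chi_{r(a)})\bigl((1-t)Q+tQ+(1-Q)\bigr)=\delta_{a,b}\,\pi(\chi_{r(a)}).
\]
Hence $\pi$ and the $S_a^t$ define a representation $\rho_t$ of $\cT$, and $\rho_1=\rho$. The path $t\mapsto\rho_t(x)$ is norm continuous for generators $x$, and therefore for all $x\in\cT$. At $t=0$ the projection $Q$ commutes with the generators, which gives an orthogonal decomposition
\begin{equation}\label{eq:split}
\rho_0(x)=x\otimes\ee+\sigma(x).
\end{equation}
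Here $\sigma$ is the representation with $\sigma(f)=\pi(f)(1-Q)$ and $\sigma(s_a)=L_a(1-Q)$.

Let $R$ be $\cD$ or $\cT$. The matrices $\sigma(f)$ and $\sigma(s_a)$ have entries in $\cD$, with at most one non-zero entry in each row and column. So $\sigma(\cT)$ multiplies $R\otimes\cK$ into itself, and
\[
\cE_R=\{(x,\sigma(x)+k):x\in\cT,\ k\in R\otimes\cK\}
\]
is a $C^*$-algebra, a split extension of $\cT$ by $R\otimes\cK$. By split exactness and stability, $j_R(y)=(0,y\otimes\ee)$ induces an isomorphism from $K_*(R)$ onto the kernel of $K_*(\cE_R)\to K_*(\cT)$.

For a representation $\tau$ of $\cT$, write $\hat\tau(x)=(x,\tau(x))$. We have
\[
\rho_t(f)-\sigma(f)=f\otimes\ee,\qquad
\rho_t(s_a)-\sigma(s_a)=\sqrt{1-t}\;s_a\otimes\ee+\sqrt t\;\chi_{r(a)}\otimes e_{a,\epsilon}.
\]
So every $\hat\rho_t$ maps into $\cE_\cT$, and $\hat\rho_1$ maps into $\cE_\cD$. Both $\hat\rho_1$ and $\hat\sigma$ split $\cE_\cD\to\cT$, so there is a unique homomorphism $\kappa:K_*(\cT)\to K_*(\cD)$ with
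\begin{equation}\label{eq:kappa}
(j_\cD)_*\circ\kappa=(\hat\rho_1)_*-\hat\sigma_*.
\end{equation}
The homomorphism $\hat\rho_1\circ\iota$ is the orthogonal sum of $j_\cD$ and $\hat\sigma\circ\iota$. Hence $\kappa\circ\iota_*=\id$. Now compose \eqref{eq:kappa} with the map induced by $\cE_\cD\subseteq\cE_\cT$. There $j_\cD$ becomes $j_\cT\circ\iota$, and $\hat\rho_1$ is homotopic to $\hat\rho_0$, which by \eqref{eq:split} is the orthogonal sum of $j_\cT$ and $\hat\sigma$. Therefore $(j_\cT)_*\circ\iota_*\circ\kappa=(j_\cT)_*$, and so $\iota_*\circ\kappa=\id$.
\end{proof}

\begin{theorem}[Bates, Carlsen and Pask]\label{thm:K}
For any weakly left-resolving labelled space $\ELB$, define
\[
1-\Phi:\spa_\Z\{\chi_C:C\in\cB_J\}\longrightarrow\spa_\Z\{\chi_A:A\in\cB\}
\]
by $(1-\Phi)(f)=f-\sum_{a\in\cA}\phi_a(f)$. That is, for $C=A\setminus B\in\cB_J$ with $B\subseteq A$,
\[
(1-\Phi)(\chi_C)=\chi_C-\sum_{a\in\cA_C}\chi_{r(A,a)\setminus r(B,a)}.
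\]
Then
\[
K_1(C^*\ELB)\cong\ker(1-\Phi),\qquad K_0(C^*\ELB)\cong\coker(1-\Phi),
\]
and the second isomorphism sends $[p_A]_0$ to $\chi_A+\im(1-\Phi)$ for every $A\in\cB$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:KI} and \ref{lem:KT}, $K_1(\cI)=K_1(\cT)=0$. The six-term sequence therefore reduces to
\[
0\to K_1(\cT/\cI)\to K_0(\cI)\to K_0(\cT)\to K_0(\cT/\cI)\to0.
\]
The same lemmas identify $K_0(\cI)$ and $K_0(\cT)$ with the domain and codomain of $1-\Phi$. Equation \eqref{eq:q} writes $\chi_C$ as the orthogonal sum of $q_C$ and the projections $s_a\phi_a(\chi_C)s_a^*$, and the latter are equivalent to $\phi_a(\chi_C)$ through $s_a\phi_a(\chi_C)$. Thus $[q_C]_0=[\chi_C]_0-\sum_a[\phi_a(\chi_C)]_0$ in $K_0(\cT)$, so the middle map is $1-\Phi$. Finally, the quotient map $\cT\to\cT/\cI=C^*\ELB$ sends $\chi_A$ to $p_A$.
\end{proof}

This is \cite[Theorem A.9]{BCP}. For normal spaces we may take $B=\emptyset$, and by Remark \ref{rem:normal} we obtain \cite[Theorem 4.4]{BCP}.

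\section{Examples}\label{sec:ex}

\subsection*{Example 1 -- Graph algebras}

Label each edge by itself, and let $\cB$ consist of the finite subsets of $E^0$. Definition \ref{def:O} then defines $C^*(E)$. The members of $\cB_J$ are the finite sets of vertices $v$ with $0<|s^{-1}(v)|<\infty$, and $\Phi(\chi_{\{v\}})=\sum_{s(e)=v}\chi_{\{r(e)\}}$. Theorem \ref{thm:K} becomes \cite[Theorem 3.1]{DT}.

\subsection*{Example 2 -- A non-normal space}

The space of \cite[Example A.1]{BCP} has one loop labelled $a_1$ at a vertex $v_0$, loops labelled $a_1,a_2,\dots$ at a second vertex $v_1$, and $\cB=\{\emptyset,\{v_1\},E^0\}$. Here $\cB_J=\{\emptyset,\{v_0\}\}$, and $1-\Phi$ is the zero map $\Z\to\Z^2$. Hence $K_0\cong\Z^2$ and $K_1\cong\Z$.

\appendix

\section{The Cuntz-Pimsner description}

For comparison with \cite[Theorem 3.8 and Remark A.7]{BCP}, we show how that result follows from Section \ref{sec:def}. The argument is essentially the one in \cite{BCP}, stated for differences.

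Let $X$ be the Hilbert $\cD$-module $\bigoplus_{a\in\cA}\chi_{r(a)}\cD$, with left action $\varphi(f)(x_a)_a=(\phi_a(f)x_a)_a$. Let $\xi_a\in X$ have $\chi_{r(a)}$ in position $a$ and zeros elsewhere. In the terminology of \cite{Ka}, a \emph{representation} of $X$ is a $*$-homomorphism $\pi$ on $\cD$ and a linear map $t$ on $X$ with $t(x)^*t(y)=\pi(\langle x,y\rangle)$ and $\pi(f)t(x)=t(\varphi(f)x)$. It is \emph{covariant} if $\pi=\psi_t\circ\varphi$ on the ideal $J_X=\varphi^{-1}(\cK(X))\cap(\ker\varphi)^\perp$, where $\psi_t(\theta_{x,y})=t(x)t(y)^*$. The algebra $\mathcal O_X$ is universal for covariant representations.

\begin{proposition}
The assignment $(\pi,t)\mapsto\{\pi(\chi_A),\,t(\xi_a)\}$ is a bijection from covariant representations of $X$ to representations of $\ELB$. Hence $\mathcal O_X\cong C^*\ELB$.
\end{proposition}

\begin{proof}
The formulas $S_a=t(\xi_a)$ and $t(\sum_a\xi_ax_a)=\sum_aS_a\pi(x_a)$ match representations of $X$ with solutions of \eqref{eq:pair}. The second formula is first defined on finite sums, where it is contractive by \eqref{eq:pair}. It remains to match covariance with (iv).

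A closed ideal of $\cD$ is the closure of the union of its intersections with the $\cD_\cF$. It is thus the closed span of the functions $\chi_C$ it contains, with $C$ a difference. In particular, $\ker\varphi$ is the closed span of the $\chi_N$ with $\cA_N=\emptyset$. If $\cA_C$ is finite, then $\varphi(\chi_C)=\sum_{a\in\cA_C}\theta_{\xi_a\phi_a(\chi_C),\,\xi_a}$ is compact. If $\cA_C$ is infinite, then $\varphi(\chi_C)$ is not compact, since $\|\varphi(\chi_C)\xi_a\|=1$ for $a\in\cA_C$, while $a\mapsto\|k\xi_a\|$ vanishes at infinity for compact $k$. So $J_X$ is the closed span of the $\chi_C$ with $C\in\cB_J$, and covariance at $\chi_C$ is exactly (iv).
\end{proof}

\end{document}
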